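# Wannier transitions without a Wannier gap in disordered π-flux ladders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability of Wannier band topology is usually attributed to a Wannier gap. In the disordered π-flux ladder, rare regions close this gap over a finite range of parameters. We prove that the Wannier polarization is nevertheless asymptotically quantized, at every disorder and rung strength. For strong rungs or weak disorder we reduce the Wannier Hamiltonian exactly to an effective Su-Schrieffer-Heeger chain. This gives a sharp transition, with activated critical scaling, at the zero of a single Lyapunov exponent. We compute this exponent in both limits and find that the Wannier transition generally differs from the transition of the decoupled legs. The conjectured correspondence between Wannier and edge topology under average mirror symmetry is therefore false.

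## I. Introduction

Boundary obstructed topological insulators can be deformed to an atomic limit without closing the bulk gap. They are diagnosed by their Wannier bands, which are expected to reproduce the topology of a physical edge [1,2]. This expectation can fail in clean models with longer-range hopping [3,4], but it holds in the basic nearest-neighbor models.

Much is known about energy band topology with disorder. An average spatial symmetry quantizes the polarization of a gapped insulator [5]. Chiral chains retain an invariant in a mobility gap, and it changes when a Lyapunov exponent vanishes [6,7]. Disordered quadrupole insulators [8] and crystalline phases [9] have also been studied. For a projected operator such as the Wannier Hamiltonian, the quantization results we know assume that its own spectrum is gapped or localized [10].

Claes and Hughes [11] studied the minimal disordered example, a π-flux ladder. They showed that the Wannier polarization is quantized while the energy and Wannier gaps are open. They observed numerically that it jumps at the transition of the Su-Schrieffer-Heeger (SSH) chains obtained by cutting the rungs, and conjectured that under average mirror symmetry neither gap can close as the rungs are turned off. They also gave a heuristic renormalization group (RG) description of the transition.

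In this article we remove both gap hypotheses from the quantization theorem. This is necessary, because the Wannier gap vanishes in the thermodynamic limit on both sides of the transition. We then prove that the transition is sharp for strong rungs or weak disorder, and locate it. The location depends on the rung strength, which disproves the conjecture. The longer proofs are in the Supplemental Material.

## II. The π-flux ladder and its Wannier bands

Label the rungs by $n$ and the legs by $\sigma=\pm$. Cell $j$ contains rungs $2j$ and $2j+1$ and has position $x=j$. The hopping from rung $n$ to $n+1$ on leg $\sigma$ is $t_n^\sigma$, and the hopping across rung $n$ is $(-1)^n\Gamma_n$. All couplings are independent and uniform, with

$$t_{2j}^\sigma\in[\gamma_x,\gamma_x+W_\gamma],\quad t_{2j-1}^\sigma\in[\lambda,\lambda+W_\lambda],\quad \Gamma_n\in[\gamma_y,\gamma_y+W_y].$$

We take $\gamma_x,\gamma_y,\lambda>0$ and $0\le W_y\le W_\gamma$. Reference [11] has $W_y=W_\gamma$.

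Write $t_n^\pm=t_n\pm d_n$ and $\Gamma_n=g+r_n$, where $g=\mathbb E\Gamma_n$. Let $h$ and $d$ be the single-chain hopping operators with amplitudes $t_n$ and $d_n$. With Pauli matrices acting on the leg index,

$$H=h+gJ+d\sigma_3+rJ,\qquad J=(-1)^n\sigma_1,\qquad Y=\sigma_3. \tag{1}$$

The sublattice operator $\mathcal C=(-1)^nY$ anticommutes with $H$. The mirror $M_y=\sigma_1$ maps each sample to an equally likely one. So does $M_x$, which is $n\to1-n$ combined with $Y$.

Take a ring of $L$ cells and repeat it periodically. For a periodic operator $M$, let $M(\theta)$ be the ring operator in which each hopping from cell $k$ to cell $j$ is multiplied by $e^{-i\theta(j-k)/L}$. Primes denote $\partial_\theta$. Set $Q=\operatorname{sgn}H$ and $P=(1-Q)/2$.

The Wannier bands $P^\pm$ are the positive and negative spectral projectors of $PYP$ on the occupied space. The Wannier gap $\Delta_L$ is the smallest absolute eigenvalue there, minimized over $\theta$. We call the bands *separated* if every $H(\theta)$ is invertible and $\Delta_L>0$, however small. Their polarizations are then defined by

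$$p^\pm=\frac{i}{2\pi}\int_{-\pi}^{\pi}\operatorname{tr}\Psi^\dagger\Psi'\,d\theta-\frac{L-1}{2}\pmod 1, \tag{2}$$

where $\Psi$ is an orthonormal frame of $P^\pm$ with $\Psi(\theta+2\pi)=e^{-2\pi ix/L}\Psi(\theta)$. The constant removes the polarization of the atomic limit. Reference [11] uses the Resta determinant $z^\pm=\det[\Psi(0)^\dagger e^{2\pi ix/L}\Psi(0)]$ [12], which we treat in Theorem 2.

Our starting point is an exact identity. Define

$$X_{jk}=\langle 2j,+|Q|2k+1,+\rangle,\qquad Z=\tfrac12(QY+YQ),\qquad \Pi=\tfrac12(1+Y).$$

**Lemma 1.** *Suppose every $H(\theta)$ is invertible. The absolute Wannier eigenvalues are the singular values of $X(\theta)$, each taken twice. If the bands are separated and $\nu$ is the winding number of $\det X(\theta)$, then*

$$p^+=\frac\nu2+T\pmod1,\qquad T=-\frac1{8\pi}\int_{-\pi}^\pi\operatorname{Im}\operatorname{tr}\!\big[\Pi(1+|Z|)^{-1}QQ'\big]d\theta. \tag{3}$$

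*Proof.* In leg blocks, $Z=Q_{++}\oplus(-Q_{--})$. It commutes with $Q$ and $Y$, and $PYP=-ZP$. Since $Q^2=1$, the matrices $Q_{++}^2$ and $Q_{--}^2$ are isospectral. The operator $\mathcal C$ exchanges occupied and empty states and reverses $Z$. Finally, $Q_{++}$ is off-diagonal in rung parity, with block $X$. These facts give the first claim.

Let $u$ be the unitary polar factor of $X$. The negative subspace of $Q_{++}$ has the frame $\Phi=2^{-1/2}\binom{u}{-1}e^{-i\theta x/L}$, for which Eq. (2) gives $\nu/2$ modulo 1. A frame of $P^+$ is

$$\Psi=P\Phi N^{-1/2},\qquad N=\Phi^\dagger P\Phi=\tfrac12\Phi^\dagger(1+|Z|)\Phi .$$

Both $\Phi$ and $\Phi'$ lie on the upper leg, so $\Phi^\dagger P\Phi'=N\Phi^\dagger\Phi'$. Hence

$$\operatorname{Im}\operatorname{tr}(\Psi^\dagger\Psi'-\Phi^\dagger\Phi')=\operatorname{Im}\operatorname{tr}\big[2\Pi\,\mathbf 1_{Z<0}(1+|Z|)^{-1}PP'\big].$$

Insert $PP'=(QQ'-Q')/4$. The term $Q'$ gives a real trace. Conjugation by $\mathcal C$ fixes $QQ'$ and reverses $Z$, so $\mathbf 1_{Z<0}$ may be replaced by $1/2$. This gives Eq. (3). ∎

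The link between projected-position and entanglement spectra is known [13], and $\nu/2$ is an entanglement polarization in the sense of Ref. [14]. What matters here is that the correction $T$ has no singularity at $Z=0$.

## III. Disorder-induced transitions beyond the Wannier gap

We first show why a gap argument cannot reach the transition.

**Proposition 1.** *If $[\gamma_x,\gamma_x+W_\gamma]$ and $[\lambda,\lambda+W_\lambda]$ intersect, then $\Delta_L\to0$ in probability.*

*Proof.* Let $t$ lie in both intervals, and fix $\ell$ and $\epsilon$. With probability tending to one, some stretch of $\ell$ cells has all leg hoppings within $\epsilon$ of $t$ and all $\Gamma_n$ within $\epsilon$ of $g$. On this stretch, multiply a zero mode of the uniform chain by a smooth envelope to form a normalized state with $J\psi=-\psi$. Then $(H+g)\psi$ and $(H-g)Y\psi$ are $O(\epsilon+\ell^{-1})$. By the spectral theorem, so are $(Q+1)\psi$ and $(Q-1)Y\psi$, and hence $Z\psi$. ∎

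In Fig. 2 of Ref. [11], $\gamma_x=1/2$, $\lambda=1$ and $W_\lambda=0$. The Wannier gap therefore vanishes for all $W_\gamma\ge1/2$, which includes the whole disorder-induced trivial phase. Quantization survives regardless.

**Theorem 1.** *For all values of the parameters, every $H(\theta)$ is invertible with probability tending to one, and $T\to0$ in probability. For each $\epsilon>0$,*

$$\mathbb P\big[\text{the bands are separated and }\operatorname{dist}(p^\pm-\nu/2,\mathbb Z)>\epsilon\big]\longrightarrow0. \tag{4}$$

Separation is only the condition under which Eq. (2) makes sense. No lower bound on either gap and no localization of the Wannier states is assumed, so the theorem also applies at criticality.

The invariant $\nu$ is obtained by flattening $H$ and then cutting the rungs. The SSH invariant is obtained by cutting first. We show next that the order matters.

## IV. Effective-chain picture of the transition

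Let $[t_{\min},t_{\max}]$ be the smallest interval containing all possible leg hoppings, and let $w=t_{\max}-t_{\min}$. Fix any $K\ge1$. We consider the regime

$$t_{\max}\le K\min(t_{\min},g),\qquad w\le c_Kg, \tag{5}$$

where $c_K>0$ depends only on $K$. It contains any fixed disorder once the rungs are strong enough. For every rung strength, it also contains a weak-disorder neighborhood of the clean critical point.

**Theorem 2.** *In the regime (5), every sample has an exact factorization*

$$X=GB,\qquad (B\psi)_j=\tau_{2j}\psi_j+\tau_{2j-1}\psi_{j-1},\qquad \tau_n=t_n[1+O(w/g)], \tag{6}$$

*where $G$ and $G^{-1}$ are uniformly bounded and decay exponentially. Define $\mu=\mathbb E\log(\tau_{-1}/\tau_0)$ on the infinite ladder. Then:*

*(a) If $\mu\ne0$, the bands are separated with probability tending to one. In probability, $p^\pm\to1/2$ for $\mu>0$ and $p^\pm\to0$ for $\mu<0$. Moreover, $(-1)^{L-1}z^\pm$ tends to $-1$ or $+1$ respectively, and the Wannier localization length $(2\pi)^{-1}(-L\log|z^\pm|^2)^{1/2}$ is bounded in probability.*

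*(b) If $\mu=0$ and $W_\gamma+W_\lambda>0$, then $p^\pm$ converges in law to $0$ or $1/2$ with equal probability. The quantity $L^{-1/2}\log(1/\Delta_L)$ converges in law to a strictly positive, finite random variable.*

*(c) The exponent $\mu$ is continuous and strictly decreasing in $\gamma_x$.*

Part (b) establishes the activated scaling expected from a strong-disorder RG [11,15]. To locate the transition, define

$$\mu_{\rm SSH}=\mathbb E\log\frac{t_{-1}^+}{t_0^+},\qquad \mu_\infty=\mathbb E\log\frac{t_{-1}^++t_{-1}^-}{t_0^++t_0^-}.$$

A decoupled leg is topological when $\mu_{\rm SSH}>0$ [6].

**Theorem 3.** *(a) In the regime (5), $\mu=\mu_\infty+O(w/g)$.*

*(b) For fixed $g,\lambda>0$ and $w\to0$,*

$$\mu=\mu_{\rm SSH}-\eta\,\frac{W_\gamma^2-W_\lambda^2}{48\lambda^2}+O(w^3),\qquad \eta=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\left[\frac{2g}{g+\sqrt{g^2+4\lambda^2\cos^2k}}\right]^2. \tag{7}$$

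At weak disorder, the Wannier transition therefore occurs at

$$\Big(\gamma_x+\frac{W_\gamma}2\Big)-\Big(\lambda+\frac{W_\lambda}2\Big)=(2-\eta)\frac{W_\gamma^2-W_\lambda^2}{48\lambda}+O\big((W_\gamma+W_\lambda)^3\big). \tag{8}$$

The SSH transition is given by the same formula with $\eta=0$. The function $\eta$ increases strictly from 0 to 1 as $g/\lambda$ runs from 0 to $\infty$. Thus, for every rung strength and weak disorder with a fixed ratio $W_\lambda/W_\gamma\ne1$, there is an interval of $\gamma_x$ in which the Wannier and SSH polarizations disagree. Changing the rung strength alone can drive the transition.

The disagreement persists at strong leg disorder. If $W_\lambda=0<W_\gamma$, Jensen's inequality gives $\mu_\infty<\mu_{\rm SSH}$. For $\gamma_x=1/2$ and $\lambda=1$, these elementary integrals vanish at $W_\gamma\approx1.05$ and $W_\gamma\approx1.10$, respectively. Such a small shift is hard to resolve numerically.

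The conjecture fails even if we start from an open Wannier gap. Let each intracell pair $(t^+,t^-)$ be $(1,9)$ or $(9,1)$, independently and with equal probability. Let all intercell hoppings be 4, and let $\Gamma_n=g$. Both mirrors hold on average. The factorization (6) is deterministic, so for large $g$ it gives $\tau_{2j}\approx5$ and $\tau_{2j-1}\approx4$. Both gaps are then uniformly open and $\nu=0$. At $g=0$, however, $\mu_{\rm SSH}=\log(4/3)>0$, so $\nu=-1$ with probability tending to one. One of the gaps must close on the way.

## V. Discussion

The Wannier polarization of the π-flux ladder needs no Wannier gap. Sublattice symmetry supplies an integer $\nu$, and average mirror symmetry removes the remainder $T$. The resulting phase diagram differs from that of the cut ladder, because strong rungs average the two legs before the logarithm in the Lyapunov exponent is taken.

Theorem 1 covers all parameters, but Theorems 2 and 3 require Eq. (5). We have not computed $c_K$, and we do not claim that this regime contains the transition at $\gamma_y=\lambda$, $W_\gamma\approx1.1$ simulated in Ref. [11]. Outside it, we have not shown that the bands are typically separated or that $\nu$ is the same for typical samples. On-site disorder and the two-dimensional quadrupole model also remain open.

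## Supplemental Material

Constants $C,c>0$ are independent of $L$, and $\|\cdot\|_2$ is the Hilbert-Schmidt norm. We call $\xi_n$ a *local observable* if it is a bounded function of the couplings, is covariant under cell translations, and changes by at most $Ce^{-c\ell}$ when couplings farther than $\ell$ from $n$ are altered. On a ring it is evaluated on the periodic repetition.

We use McDiarmid's inequality [16]: if changing the $m$th of several independent variables changes $V$ by at most $c_m$, then $\mathbb P(V-\mathbb EV\ge a)\le\exp(-2a^2/\sum c_m^2)$.

### S1. Polar factors without a gap

**Lemma 2.** *On a ring of $N=L$ or $2L$ sites with $x_{n+1}-x_n\in\{0,1\}$, let*

$$M=G(1+\beta)q(1+\alpha),\qquad \beta=\sum\beta_n|n+1\rangle\langle n|,\qquad \alpha=\sum\alpha_n|n\rangle\langle n+1|.$$

*Assume that $q$ is diagonal and that $q^{\pm1}$, $G^{\pm1}$ and $[x,G]$ are uniformly bounded on the periodic repetition. Assume that $\alpha$ either vanishes or has $\log|\alpha_n|$ a local observable with negative mean per cell, and likewise for $\beta$. Then there are events $\Omega_L$, with probability tending to one, on which every $M(\theta)$ is invertible and its polar factor $u$ satisfies*

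$$\mathbb E\big[\mathbf 1_{\Omega_L}\sup_\theta\|u'\|_2^2\big]\le C/L. \tag{S1}$$

*Proof.* For a block of $b$ bonds, let $\zeta$ be the larger of $\sum\log|\alpha_n|$ and $\sum\log|\beta_n|$. By the law of large numbers we can fix an even $b$ such that $\mathbb E\zeta\le-2$ on all large rings.

Fix a site $n$, let $\zeta_1,\zeta_2,\dots$ belong to successive blocks to its left, and set $V_j=\zeta_1+\dots+\zeta_j+j$. Locality and McDiarmid's inequality give $\mathbb P(V_j\ge0)\le e^{-cj}$ for $j\le N$. Let $\Omega_L$ be the event that $V_N<0$ for every $n$.

The $\zeta_j$ have period $N$. On $\Omega_L$, therefore, $V_j$ attains its maximum over $j\ge0$ at some $j_*<N$. Since $V_{j_*}\ge0$, this $j_*$ has an exponential tail. By maximality, the site $m=n-bj_*$ is *good*, meaning that

$$\prod_{k=m-l}^{m-1}|\alpha_k|+\prod_{k=m-l}^{m-1}|\beta_k|\le Ce^{-l/b}\qquad\text{for all }l\ge1.$$

The Neumann series for $(1+\alpha)^{-1}$ and $(1+\beta)^{-1}$ then converge for all $\theta$. At a good site $m$, row $m$ of $(1+\beta)^{-1}$ and column $m$ of $(1+\alpha)^{-1}$ have norm at most $C$.

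Let $m(n)$ be the last good site strictly left of $n$, and put $f_n=x_n-x_{m(n)+1}$. This function is periodic, and $\mathbb E[\mathbf 1_{\Omega_L}f_n^2]\le C$. It has the same increments as $x$, except on bonds $(m,m+1)$ with $m$ good. Thus $iL\beta'=[f,\beta]+R_\beta$, where $R_\beta$ lives on those bonds and has entries at most $C(1+f_m)$. The same holds for $\alpha$. For $M_0=G^{-1}M$ we get

$$iLM_0'=[f,M_0]+R_\beta(1+\beta)^{-1}M_0+M_0(1+\alpha)^{-1}R_\alpha .$$

Since $\|G'\|\le C/L$, it follows that

$$M'=\mathcal AM+M\mathcal B,\qquad \|\mathcal A\|_2^2+\|\mathcal B\|_2^2\le CL^{-2}\sum_n(1+f_n)^2.$$

The last step is an infinitesimal form of Li's bound [17]. Write $M=us$ with $s>0$, and put $\Theta=u^\dagger u'$. Then

$$\Theta s+s\Theta=(u^\dagger\mathcal Au)s+s\mathcal B-\text{h.c.}$$

In an eigenbasis of $s$, divide entry $(i,j)$ by $s_i+s_j$. This gives $\|\Theta\|_2\le2\|\mathcal A\|_2+2\|\mathcal B\|_2$, which proves Eq. (S1). ∎

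### S2. Proof of Theorem 1

*Control of $Q'$.* The block $D$ of $H$ from the sublattice $\mathcal C=-1$ to $\mathcal C=+1$ is tridiagonal:

$$D_{nn}=(-1)^n\Gamma_n,\qquad D_{n,n+1}=a_n,\qquad D_{n+1,n}=b_n.$$

Here $a_n$ and $b_n$ are the two leg hoppings on bond $n$, and they have the same law. The corresponding block of $Q$ is the polar factor $U$ of $D$.

Consider the recursion $q_{n+1}=\Gamma_{n+1}+a_nb_n/q_n$. It preserves a compact interval in $[\gamma_y,\infty)$ and uniformly contracts $\log q$ there. It therefore has a unique positive solution on the line, and $\log q_n$ is a local observable. Multiplying out shows that $D=(1+\beta)q(1+\alpha)$, with

$$q=\operatorname{diag}[(-1)^nq_n],\qquad \alpha_n=(-1)^na_n/q_n,\qquad \beta_n=(-1)^nb_n/q_n.$$

The inequality $q_nq_{n+1}>a_nb_n$ gives

$$\mathbb E\log(q_0q_1)>\mathbb E\log(a_0a_1)=\mathbb E\log(b_0b_1).$$

Lemma 2 applies. On $\Omega_L$, every $H(\theta)$ is invertible, $Q'$ satisfies Eq. (S1), and $\det D$ has no winding.

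*Polynomial approximation.* Cut the ring into open segments of $\ell$ to $2\ell$ rungs. This changes $H$ by rank at most $CL/\ell$. On each segment $|\det D|$ is a product of pivots $q_n\ge\gamma_y$, so the segment has a gap at least $E_\ell>0$, uniformly in the couplings. Hence $H(\theta)$ has at most $CL/\ell$ eigenvalues in $(-E_\ell,E_\ell)$.

For each $\delta>0$ there is consequently a polynomial $s_\delta$ such that, for large $L$,

$$\|s_\delta(H)\|\le1,\qquad \|Q-s_\delta(H)\|_2\le\delta\sqrt L.$$

The function $(1+|z|)^{-1}$ is a uniform limit of polynomials on $[-1,1]$. So $F=\Pi(1+|Z|)^{-1}Q$ has an approximation $F_\epsilon$, polynomial in $H$ and $Y$, with $\|F-F_\epsilon\|_2\le\epsilon\sqrt L$. It also obeys $\|F_\epsilon'\|_2\le C_\epsilon/\sqrt L$.

*Self-averaging.* In $\int\operatorname{tr}FQ'\,d\theta$, replace $F$ by $F_\epsilon$, integrate by parts, and replace $Q$ by $s_\delta(H)$. There is no boundary term, because $\operatorname{tr}F_\epsilon Q$ is periodic. On $\Omega_L$ the mean error is at most $C\epsilon+CC_\epsilon\delta$. What remains is

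$$I=-\int_{-\pi}^{\pi}\operatorname{tr}[F_\epsilon'\,s_\delta(H)]\,d\theta .$$

This is an average over cells of bounded functions of finitely many nearby couplings, so its variance is $O(1/L)$. The mirror $M_x$ preserves $Y$ and the ensemble and sends $\theta\to-\theta$. It reverses the sign of $I$, so $\mathbb EI=0$. Taking $L\to\infty$, then $\delta\to0$, then $\epsilon\to0$ proves $T\to0$.

By $M_y$, the same holds for $p^-$ with the lower-leg block $X^-$ in place of $X$. The matrices $X$ and $(X^-)^\dagger$ are complementary blocks of the unitary $U$. Jacobi's identity gives $\det X=\pm\det U\det X^-$, so their windings agree on $\Omega_L$. ∎

### S3. The effective chain

From now on $g=1$. Let $A$ be the block of $h$ from odd to even rungs, and let $G_0$ be $(1+h^2)^{-1/2}$ on even rungs. Since $(h+J)^2=1+h^2$, we have $X=G_0A$ when $d=r=0$.

**Lemma 3.** *For each $K$ there are $c_0,C>0$ with the following property. Suppose $t_{\max}\le K\min(t_{\min},1)$, $w\le c_0$ and $\delta\le\min(c_0,t_{\max})$. Let $\mathcal D$ be the set of complex configurations with*

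$$\operatorname{dist}(t_n,[t_{\min},t_{\max}])<c_0t_{\min},\qquad |d_n|,|r_n|<\delta.$$

*On $\mathcal D$ we have $X=G_0(1+\mathcal G)B$, with $B$ as in Eq. (6). The $\tau_n$ are holomorphic local observables, satisfy $|\tau_n/t_n-1|\le C\delta$, and equal $t_n$ when $d=r=0$. The operator $\mathcal G$ decays exponentially and has absolute row and column sums at most $1/2$.*

*Proof.* *Step 1: weighted bounds.* We use Combes-Thomas weights [18]. Set

$$\rho=\min\{2K,\,1+1/(8t_{\max})\}\ge\rho_0=1+1/(8K).$$

Let $\|M\|_*$ be the supremum of $\|e^fMe^{-f}\|$ over bounded real $f$ with $|f_{n+1}-f_n|\le\log\rho$. This norm is submultiplicative, and $|M_{nm}|\le\|M\|_*\rho^{-|n-m|}$.

For $0\le t_n\le t_{\max}$, conjugation changes $h$ by at most $2t_{\max}(\rho-1)\le1/4$. Take contours at distance $1/2$ from $\pm[1,\sqrt{1+4K^2}]$. On them the resolvent of $H$ is bounded in $\|\cdot\|_*$, throughout a $K$-dependent complex sup-norm neighborhood of the convex set $\{0\le t_n\le t_{\max},\ d=r=0\}$. Hence $Q$ and $G_0^{\pm1}$ are bounded and holomorphic there. Cauchy's estimate bounds their second derivatives on a smaller neighborhood.

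At $t=d=r=0$, a perturbation $V$ changes $Q$ to first order by $(V-JVJ)/2$. This vanishes for $V=d\sigma_3+rJ$, which commutes with $J$. The derivative of $Q$ in $(d,r)$ is therefore $O(t_{\max})$ on $\mathcal D$. So $\mathcal E=G_0^{-1}X-A$ satisfies

$$|\mathcal E_{jk}|\le C\delta\,t_{\max}\,\rho^{-2|j-k|}. \tag{S2}$$

*Step 2: effective hoppings.* Put $\kappa_i=-\tau_{2i-1}/\tau_{2i}$. We solve

$$\tau_{2j}=t_{2j}+\sum_{k\ge j}\mathcal E_{jk}\prod_{i=j+1}^{k}\kappa_i,\qquad \tau_{2j-1}=t_{2j-1}+\sum_{k<j}\mathcal E_{jk}\prod_{i=k+1}^{j-1}\kappa_i^{-1}. \tag{S3}$$

For $c_0\le1/(8K)$ we have $t_{\max}/t_{\min}\le\rho$. We can thus fix $c_1(K)>0$ such that $|\kappa_i|^{\pm1}\le\rho^{3/2}$ on the ball $|\tau_n-t_n|\le c_1t_{\min}$, whenever also $c_0\le c_1$.

On this ball the terms in Eq. (S3) are at most $C\delta t_{\max}\rho_0^{-|j-k|/2}$. The derivative of the $n$th right-hand side with respect to $\tau_m$ is at most $C\delta\rho_0^{-|n-m|/4}$. For small $c_0$, the map is a contraction of the ball. Its fixed point is holomorphic, covariant, and obeys the stated bound.

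*Step 3: locality.* Suppose two configurations agree within distance $\ell$ of $n$. By the resolvent identity, each entry in row $j$ of $\mathcal E$ changes by at most $Ce^{-c(\ell-|2j-n|)}$. Interpolating with Eq. (S2) gives a bound of the same form for the right-hand sides of Eq. (S3) at fixed $\tau$. For small $c$, the derivative bound makes the map a contraction also in the norm $\sup_me^{-c|m-n|}|\tau_m|$. The two values of $\tau_n$ therefore differ by at most $Ce^{-c\ell}$.

*Step 4: division by $B$.* For any sequence $\psi$,

$$\psi_k=\frac{(B\psi)_k}{\tau_{2k}}+\kappa_k\psi_{k-1},\qquad \psi_k=\frac{(B\psi)_{k+1}}{\tau_{2k+1}}+\kappa_{k+1}^{-1}\psi_{k+1}.$$

In $(\mathcal E\psi)_j$, iterate the first identity for $k>j$ and the second for $k<j-1$. By Eq. (S3), the result is $A+\mathcal E=(1+\mathcal G)B$, where $\mathcal G_{jj}=0$ and

$$\mathcal G_{ji}=\frac1{\tau_{2i}}\sum_{k\ge i}\mathcal E_{jk}\prod_{l=i+1}^k\kappa_l\quad(i>j),\qquad \mathcal G_{ji}=\frac1{\tau_{2i-1}}\sum_{k<i}\mathcal E_{jk}\prod_{l=k+1}^{i-1}\kappa_l^{-1}\quad(i<j).$$

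Thus $|\mathcal G_{ji}|\le C\delta\rho^{-2|i-j|}$, which completes the proof for small $c_0$. ∎

### S4. Proof of Theorem 2

Lemma 3 with $\delta=w$ gives Eq. (6), with $G=G_0(1+\mathcal G)$. (The case $w=0$ is immediate.) Since $G_0>0$ and $\|\mathcal G\|\le1/2$, the determinant of $G(\theta)$ has no winding. Also,

$$\det B(\theta)=\prod_j\tau_{2j}-(-1)^Le^{-i\theta}\prod_j\tau_{2j-1}.$$

Put $\xi_j=\log(\tau_{2j-1}/\tau_{2j})$ and $\Xi_j=\xi_1+\dots+\xi_j$. The bands are separated whenever $\Xi_L\ne0$, with $\nu=-1$ for $\Xi_L>0$ and $\nu=0$ for $\Xi_L<0$. By locality, the ring sums $\Xi_j$, $j\le L$, differ by $O(1)$ from those on the line.

**(a)** The law of large numbers gives $\Xi_L/L\to\mu$. Theorem 1 then gives the limit of $p^\pm$.

For the Resta determinant, write

$$B=\operatorname{diag}(\tau_{2j})(1+\beta)\quad(\mu<0),\qquad B=\Big(\sum\tau_{2j-1}|j\rangle\langle j-1|\Big)(1+\alpha)\quad(\mu>0).$$

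In both cases Lemma 2 applies to $X$, and by $M_y$ also to $X^-$. Their polar factors make up $\operatorname{sgn}Z$, and $P^\pm=P(1\mp\operatorname{sgn}Z)/2$. Hence $m_L=L\sup_\theta\|(P^\pm)'\|_2^2$ is bounded in probability.

We now compare the twist and Resta formulas, in the spirit of Ref. [19]. Transport a frame by $\Psi'=(P^\pm)'\Psi$, so that $\Psi^\dagger\Psi'=0$. Then $\Psi(2\pi)=e^{-2\pi ix/L}\Psi(0)\mathcal W$, with $\mathcal W$ unitary and $\det\mathcal W=(-1)^{L-1}e^{2\pi ip^\pm}$.

The overlap $O(\theta)=\Psi(0)^\dagger\Psi(\theta)$ satisfies $O'=[\Psi(0)-\Psi(\theta)]^\dagger\Psi'$. So $O(2\pi)-1$ has trace norm at most $4\pi^2m_L/L$. Since $\det O(2\pi)=\overline{z^\pm}\det\mathcal W$,

$$(-1)^{L-1}z^\pm=e^{2\pi ip^\pm}[1+O(m_L/L)].$$

Both remaining claims follow.

**(b)** We first show that $\operatorname{Var}\Xi_L\ge cL$ on the line. The support of the disorder contains two clean configurations with $d=r=0$ and different ratios $t_{-1}/t_0$. Impose either one on a stretch of $\ell$ cells. By locality, the two conditional means of $\Xi_L$ differ by at least $c\ell-C$. Fix $\ell$ large. By continuity the difference persists on neighborhoods of positive probability, so the conditional mean has variance bounded below, uniformly in $L$. Centered conditional means on disjoint stretches are orthogonal projections of $\Xi_L$, and their variances add.

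A centered function of an i.i.d. sequence with exponentially accurate finite-range approximations and positive asymptotic variance obeys the functional central limit theorem [20]. Thus $\Xi_{\lfloor sL\rfloor}/\sqrt L$ converges to a nondegenerate Brownian motion. The two signs of $\Xi_L$ are asymptotically equally likely, and $\mathbb P(|\Xi_L|<1)\to0$. Theorem 1 gives the first claim.

For the gap, write $B=\operatorname{diag}(\tau_{2j})(1+\beta)$ on the ring. Here $\beta^L$ is a scalar of modulus $e^{\Xi_L}$, and

$$(1+\beta)^{-1}=[1-(-\beta)^L]^{-1}\sum_{m<L}(-\beta)^m.$$

The norm of this matrix is within a factor $L$ of its largest entry. Let $R_+$ and $R_-$ be the largest rise and the largest fall of $\Xi_j$ on $0\le j\le L$. For $|\Xi_L|\ge1$, Lemma 1 and the bounds on $G^{\pm1}$ give

$$\log(1/\Delta_L)=\max(R_+,\Xi_L+R_-)-\max(\Xi_L,0)+O(\log L).$$

The leading expression is a continuous, homogeneous functional of the path. It is at least $\min(R_+,R_-)$, which is almost surely positive for Brownian motion.

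**(c)** Define $\mathcal F=\log(\tau_{-1}/t_{-1})-\log(\tau_0/t_0)$, so that $\mu-\mu_\infty=\mathbb E\mathcal F$. By Lemma 3, this mean is $O(w)$ and holomorphic in $\gamma_x$ on a disk of radius $c_0t_{\min}$. Cauchy's estimate gives

$$\partial_{\gamma_x}\mu\le-\frac1{t_{\max}}+\frac{Cw}{c_0t_{\min}},$$

which is negative for $c_K$ small enough. ∎

### S5. Proof of Theorem 3

Part (a) is the bound $\mathbb E\mathcal F=O(w)$ above.

For (b), apply Lemma 3 around the clean point $t_n=\lambda$, $d=r=0$, with $\delta$ fixed. Then $\mathcal F$ is bounded and holomorphic on a fixed polydisk, so its second-order Taylor expansion has remainder $O(w^3)$. By locality, the coefficients decay exponentially with distance.

Every term contains a factor $d_n$ or $r_n$, because $\mathcal F=0$ at $d=r=0$. Independence, $\mathbb Er_n=0$, and the symmetry $d_n\to-d_n$ remove all terms from the mean except those in $d_n^2$ and $r_n^2$. By translation covariance, their total coefficients per cell are those of $\sum_j\xi_j$ in a ladder with a single defect.

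For a single defect, the bounded solutions of $X\psi=0$ are those of $B\psi=0$. They are multiples of $\psi_j=(-1)^jy_j$, with

$$y_{-\infty}=1,\qquad y_{+\infty}=\exp\sum_j\xi_j.$$

Both limits are approached exponentially. A rung defect is symmetric under reflection about that rung, so $y_{+\infty}=1$ and it does not contribute.

Now take a leg mismatch $d=d_0(|0\rangle\langle1|+|1\rangle\langle0|)$, and put $V=d\sigma_3$. Let $E=(1+h^2)^{1/2}$ and $Q_0=(h+J)/E$. The zero modes of $h$ on even and odd rungs are $\chi_e(2j)=\chi_o(2j+1)=(-1)^j$. On them, $h+J$ acts as $J$. Write $Q_1,Q_2$ for the first- and second-order terms of $Q$. They are given by divided differences of the sign function.

Since $V$ commutes with $J$, the operator $Q_1$ acts on a zero mode as $(E+1)^{-1}(1-Q_0J)V$. Its upper-leg block is

$$Q_1\chi=\frac{h^2}{E(E+1)^2}\,d\chi .$$

The operator $Q_2$ conserves $\sigma_1$, so it connects $\chi_e$ to $\chi_o$ only at opposite energies $\pm1$. The relevant divided difference is $-Q_0/(E+1)$. On the upper leg,

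$$\langle\chi_e|Q_2|\chi_o\rangle=-\langle\chi_e|\,d\,\frac{h}{E(E+1)}\,d\,|\chi_o\rangle .$$

Expand $\psi=\chi_o+\psi_1+\psi_2+\cdots$. The first-order equation $(h/E)\psi_1=-Q_1\chi_o$ has the solution $\psi_1=-h(E+1)^{-2}d\chi_o$. It decays at both ends, so there is no first-order contribution.

At second order, $(h/E)\psi_2=-Q_1\psi_1-Q_2\chi_o$. Pair this with $\chi_e$. Because $E\chi_e=\chi_e$, the left side telescopes to $\lambda y^{(2)}_{+\infty}$. Using $h^2=E^2-1$,

$$\lambda y_{+\infty}^{(2)}=d_0^2\,\langle1|\frac{h(E+3)}{(E+1)^3}|0\rangle=\frac{d_0^2}{2\lambda}\int_{-\pi}^{\pi}\frac{dk}{2\pi}\frac{(E_k-1)(E_k+3)}{(E_k+1)^2}=\frac{d_0^2}{2\lambda}(1-\eta),$$

where $E_k=\sqrt{1+4\lambda^2\cos^2k}$. The reflection $n\to-n$ shows that an intercell mismatch contributes with the opposite sign.

The mean of $d_n^2$ is $W_\gamma^2/24$ on intracell bonds and $W_\lambda^2/24$ on intercell bonds. Therefore

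$$\mu-\mu_\infty=(1-\eta)\frac{W_\gamma^2-W_\lambda^2}{48\lambda^2}+O(w^3).$$

Expanding the logarithms gives $\mu_{\rm SSH}-\mu_\infty=(W_\gamma^2-W_\lambda^2)/(48\lambda^2)+O(w^3)$. Subtracting proves Eq. (7). ∎
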